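\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{K\"ahler Resolutions of Noncompact Complex Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of K\"ahler resolution is to desingularize a complex space without leaving the K\"ahler category. We treat it without any compactness assumption. Every complex space has a log resolution which is a K\"ahler morphism, and every Stein space is resolved by a complete K\"ahler manifold. On the other hand, there is a normal K\"ahler threefold none of whose resolutions is K\"ahler.
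\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a complex space with a K\"ahler form $\omega$. A basic question is whether $X$ has a resolution of singularities $\pi:Y\to X$ in which the manifold $Y$ is again K\"ahler. For an arbitrary complex space $X$, one can ask instead that $\pi$ be a K\"ahler morphism. Resolutions of this kind are what allow Hodge theory and $L^2$ estimates to be used on singular spaces.\\

When $X$ is compact, both questions have a positive answer. There is a resolution which is a finite sequence of blowups \cite{H2,AHV}, and a K\"ahler form on $Y$ is given by
\begin{equation}\label{classical}
\pi^*\omega+\varepsilon_1\theta_1+\cdots+\varepsilon_n\theta_n,\qquad 1\gg\varepsilon_1\gg\cdots\gg\varepsilon_n>0,
\end{equation}
where $\theta_k$ is a curvature form of the tautological line bundle of the $k$-th blowup. This goes back to Blanchard \cite{Bl} for manifolds. For singular spaces, see Fujiki \cite{F}, Varouchas \cite{V} and the account in \cite[Theorem 3.1]{PS}. Explicit metrics of this type are constructed by Grant Melles and Milman \cite{GM}.\\

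Noncompact spaces also have resolutions, and these are finite sequences of blowups over every relatively compact open subset \cite{AHV,BM1,W,T2}. So (\ref{classical}) answers both questions after shrinking $X$. However, the admissible constants $\varepsilon_k$ depend on the open subset, and they cannot vary along a noncompact center because the form has to be closed. Indeed, two blowups with nonsingular centers can turn a Stein manifold into a manifold which is not K\"ahler (Remark \ref{two blowups}). As far as we know, it has not been decided whether shrinking is necessary, even for Stein spaces. In this paper we answer both questions. The relative question always has a positive answer. The absolute question has a positive answer for Stein spaces, and a negative answer in general.\\

All complex spaces below are reduced, Hausdorff, second countable and of finite dimension, and analytic subsets are closed. A \textit{modification} is a proper bimeromorphic morphism, and a \textit{resolution} of $X$ is a modification $Y\to X$ with $Y$ a manifold. We call a resolution \textit{strong} if it is an isomorphism over the regular locus of $X$, and we call it a \textit{K\"ahler resolution} if $Y$ is a K\"ahler manifold. A divisor on a manifold has \textit{simple normal crossings} (SNC) if its irreducible components are nonsingular and meet transversally.

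\begin{Definition}\label{Def Kahler}
A complex space is \textbf{K\"ahler} if it has an open cover with smooth strictly plurisubharmonic functions\footnote{That is, functions which are locally restrictions of smooth strictly plurisubharmonic functions under an embedding into a manifold. The choice of embedding is immaterial.} whose differences are locally real parts of holomorphic functions \cite{G,V}.

A proper morphism $f:Y\to S$ from a manifold to a complex space is \textbf{K\"ahler} if there is a smooth closed real $(1,1)$--form $\theta$ on $Y$ with the following property: every point of $S$ has a neighborhood $U$ with a smooth function $\psi$ such that $\theta+\ddb(\psi\circ f)>0$ on $f^{-1}(U)$ (cf.\ \cite{F}).
\end{Definition}

Our existence result keeps the usual conclusions of log resolution.

\begin{Theorem}\label{Main Theorem}
Suppose that $X$ is a complex space and $\II\subset\OO_X$ is a coherent ideal sheaf whose zero set $V(\II)$ is nowhere dense. Let $A=\Sing X\cup V(\II)$. There exists a resolution $\pi:Y\to X$ such that
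\begin{enumerate}
\item $\pi$ is an isomorphism over $X\setminus A$,
\item $\pi^{-1}(A)$ is a SNC divisor and $\II\OO_Y$ is invertible, and
\item $\pi$ is a K\"ahler morphism.
\end{enumerate}
If $X$ is Stein, then $Y$ carries a complete K\"ahler metric.
\end{Theorem}

In place of the finite sum (\ref{classical}), we use an infinite series of forms which are all semipositive along the fibers, so that the coefficients are restricted only by convergence. The work lies in finding a resolution on which there are enough such forms. We build it by induction on the dimension of the unresolved set, in the manner of Temkin's localization argument \cite{T1}. We do not claim that it is a sequence of blowups with nonsingular centers.

The last assertion of Theorem \ref{Main Theorem} does not extend to K\"ahler spaces, even when their singularities are very mild.

\begin{Theorem}\label{Second Theorem}
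There exist connected normal K\"ahler threefolds $X_1$ and $X_2$, each locally isomorphic to an open subset of $\{\xi\eta=\zeta^2\}\times\CC$, such that
\begin{enumerate}
\item $X_1$ is holomorphically convex and has a K\"ahler resolution, but has no strong K\"ahler resolution;
\item $X_2$ has no K\"ahler resolution at all.
\end{enumerate}
\end{Theorem}

As in Hironaka's example \cite{H1}, the obstruction comes from comparing the areas of homologous curves. Three is the least dimension in which normal examples exist, and there are examples in all higher dimensions (Remark \ref{dimensions}). We do not decide whether every holomorphically convex K\"ahler space has a K\"ahler resolution when the resolution is not required to be strong.

Section \ref{Focus} contains the criteria by which we produce and exclude K\"ahler forms. The ideal sheaves to be blown up are constructed in Section \ref{Techniques}, and both theorems are proved in Section \ref{Results}.

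\section{Focus on K\"ahler Spaces and K\"ahler Morphisms}\label{Focus}

In this section we introduce a class of proper morphisms which is preserved by our resolution process, and we show in Theorem \ref{criterion} that its members give rise to K\"ahler forms. We then find a numerical condition which every K\"ahler resolution of certain threefolds has to satisfy.

\subsection{Countably Projective Morphisms}
Let $f:Y\to S$ be a proper morphism. A coherent sheaf $\mathcal F$ on $Y$ is \textbf{\textit{$f$--generated}} if $f^*f_*\mathcal F\to\mathcal F$ is surjective. Any coherent quotient of the pullback of a coherent sheaf on $S$ is $f$--generated. We will use two standard facts about ampleness.
\begin{enumerate}
\item[(A1)] If a line bundle $L$ is ample on $f^{-1}(s)$, then some power of $L$ is relatively very ample over a neighborhood of $s$ \cite[\S1]{N}.
\item[(A2)] If $L$ is ample on $f^{-1}(s)$ and $\mu:Z\to Y$ is a blowup with exceptional Cartier divisor $G$, then $\mu^*L^N\otimes\OO_Z(-G)$ is ample on $(f\circ\mu)^{-1}(s)$ for $N\gg0$.
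\end{enumerate}

\begin{Definition}
A proper morphism $f:Y\to S$ is \textbf{countably projective} if for every $s\in S$ there is an $f$--generated line bundle on $Y$ which is ample on $f^{-1}(s)$.
\end{Definition}

The line bundle may depend on $s$, but it must be defined and $f$--generated on the whole of $Y$. By (A1), countably many line bundles suffice. The blowup of a coherent ideal sheaf is countably projective, and so is a finite morphism followed by a countably projective one.

\subsection{K\"ahler Forms}
Given any sequence $(v_k)$ in a Fr\'echet space, the series $\sum\varepsilon_kv_k$ converges for all sufficiently rapidly decreasing $\varepsilon_k>0$. Since a countable product of Fr\'echet spaces is a Fr\'echet space, countably many series can be made to converge with the same coefficients.

\begin{Theorem}\label{criterion}
Suppose that $f:Y\to S$ is countably projective.
\begin{enumerate}
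\item If $Y$ is a manifold, then $f$ is a K\"ahler morphism.
\item If $S$ is Stein, then $Y$ is a K\"ahler space.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) For $y\in Y$, let $K_y\subset T_yY$ be the space of holomorphic tangent vectors which annihilate $g\circ f$ for all $g\in\OO_{S,f(y)}$. If $\rho$ is a smooth function on $S$ and $u$ is a smooth function near $y$, then
\begin{equation}\label{Levi}
\ddb\big((\rho\circ f)\,u\big)\big|_{K_y}=\rho(f(y))\,\ddb u\big|_{K_y},
\end{equation}
because the differential and the Levi form of $\rho\circ f$ vanish on $K_y$.

Fix $s\in S$. By (A1), there is an $f$--generated line bundle $L$ which is relatively very ample near $s$. Choose a locally finite open cover $\{U_i\}$ of $S$ and, over each $U_i$, finitely many sections generating $L$. They define a morphism $\Phi_i$ from $f^{-1}(U_i)$ to a projective space, and a metric $h_i$ on $L$ over $U_i$ whose curvature is the pullback $\Phi_i^*\omega_{FS}$ of the Fubini--Study form. Let $\{\rho_i\}$ be a smooth partition of unity subordinate to the cover. We may arrange that $\rho_1(s)>0$ and that $(f,\Phi_1)$ is an embedding. We patch the metrics in the usual way (cf.\ \cite{F,GM}) by setting $h=\prod_i h_i^{\rho_i\circ f}$. By (\ref{Levi}), the curvature form $\theta_s$ of $h$ satisfies
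$$
\theta_s|_{K_y}=\sum_i\rho_i(f(y))\,\Phi_i^*\omega_{FS}|_{K_y}.
$$
Thus $\theta_s$ is semipositive on $K_y$ for every $y\in Y$, and it is positive definite on $K_y$ when $f(y)$ lies in the neighborhood $\{\rho_1>0\}$ of $s$.

Choose points $s_1,s_2,\dots$ whose neighborhoods cover $S$, and choose $\varepsilon_a>0$ so that $\theta=\sum_a\varepsilon_a\theta_{s_a}$ converges with all derivatives on compact sets. Then $\theta$ is smooth and closed, and it is positive definite on every $K_y$. If $z$ is a local embedding of $S$ into an affine space, then $\ddb|z\circ f|^2$ is semipositive with kernel $K_y$ at $y$. Since $f$ is proper, $\theta+C\ddb|z\circ f|^2$ is positive over a smaller open set for $C\gg0$.\\

(2) Let $y\in Y$, and take $L$ as above for $s=f(y)$. By Cartan's Theorem A, $f_*L$ is generated by global sections, and hence so is $L$. Choose global sections $\sigma_0,\dots,\sigma_N$ which generate $(f_*L)_s$, with $\sigma_0(y)\neq0$. Adjoin the sections $(z_i\circ f)\sigma_0$, where the $z_i$ are global functions on $S$ giving a local embedding at $s$. The quotients of all these sections by $\sigma_0$ embed a neighborhood of $y$.

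We therefore obtain countably many line bundles $L_a$, each with a countable family of global sections $\sigma_{ak}$ having no common zero, such that near any point of $Y$, for some $a$, finitely many quotients $\sigma_{ak}/\sigma_{a0}$ define an embedding.

Cover $Y$ by countably many contractible open sets $V_\beta$, where $V_\beta$ is an analytic subset of a ball $B_\beta$ whose ideal is generated by a finite tuple $g_\beta$ of holomorphic functions. Every line bundle on $V_\beta$ is trivial, since $V_\beta$ is Stein and contractible. After trivializing $L_a$, we extend $\sigma_{ak}|_{V_\beta}$ to a holomorphic function $F_{ak\beta}$ on $B_\beta$, and we set
$$
\varphi_{a\beta}=\log\Big(|g_\beta|^2+\sum_kc_{ak}|F_{ak\beta}|^2\Big),\qquad
\varphi_\beta=|g_\beta|^2+\sum_a\varepsilon_a\varphi_{a\beta}.
$$
We choose first the $c_{ak}>0$ and then the $\varepsilon_a>0$, independently of $\beta$, so that all of these series converge with all derivatives on compact sets. The argument of the logarithm has no zero, so $\varphi_{a\beta}$ and $\varphi_\beta$ are smooth and plurisubharmonic on $B_\beta$. At $y\in V_\beta$, the kernel of the Levi form of $|g_\beta|^2$ is the Zariski tangent space of $Y$. On this space the Levi form of some $\varphi_{a\beta}$ is positive definite. Hence $\varphi_\beta$ is strictly plurisubharmonic near $V_\beta$.

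On $V_\beta\cap V_\gamma$ we have $\varphi_\beta-\varphi_\gamma=\sum_a\varepsilon_a\log|u_{a\beta\gamma}|^2$, where the $u_{a\beta\gamma}$ are the transition functions of $L_a$. Cover the overlaps by countably many simply connected open sets, and fix holomorphic logarithms of the $u_{a\beta\gamma}$ on them. After decreasing the $\varepsilon_a$, the series $\sum_a\varepsilon_a\log u_{a\beta\gamma}$ converge locally uniformly as well. Then $\varphi_\beta-\varphi_\gamma$ is locally the real part of a holomorphic function.
\end{proof}

\subsection{Curves of Nodes}
Let $Q=\{z=(\xi,\eta,\zeta)\in\CC^3\mid\xi\eta=\zeta^2\}$ and $Q_r=\{z\in Q\mid |z|<r\}$. A \textbf{\textit{node}} of a surface is a singular point isomorphic to the vertex of $Q$.

\begin{Lemma}\label{Euclidean}
Suppose that $V$ is a K\"ahler surface whose singular points $v_1,v_2,\dots$ are nodes. There are isomorphisms $\iota_n:Q_{r_n}\to U_n$ onto disjoint neighborhoods of the $v_n$, and a K\"ahler structure on $V$, such that $|z|^2$ is a local potential in each chart $\iota_n$.
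\end{Lemma}

\begin{proof}
Identify a neighborhood of $v_n$ with a neighborhood of the vertex in $Q$, and extend a local potential to a smooth strictly plurisubharmonic function $\varphi$ near $0\in\CC^3$. After subtracting the pluriharmonic part of its second order Taylor polynomial, we have $\varphi(0)=0$ and $\varphi\geqslant2c|z|^2$ for $|z|\leqslant r$, for some $c,r>0$. Let $0<\varepsilon<cr^2$. A regularized maximum \cite[Lemma I.5.18]{D} of $\varphi$ and $c|z|^2+\varepsilon$ is smooth and strictly plurisubharmonic. It equals $\varphi$ near $|z|=r$, and it equals $c|z|^2+\varepsilon$ near $0$. We make this replacement in a locally finite family of disjoint neighborhoods of the nodes. Finally we drop the constant $\varepsilon$ and rescale $z$ by $\sqrt c$, which preserves $Q$.
\end{proof}

\begin{Definition}
A connected threefold $X$ has a \textbf{curve of nodes} if $\Gamma=\Sing X$ is a connected curve and $X$ is locally isomorphic to an open subset of $Q\times\CC$.
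\end{Definition}

For such a threefold, the blowup $\sigma:\widetilde X\to X$ of $\Gamma$ is a resolution, and $\sigma^{-1}(\Gamma)\to\Gamma$ is a $\PP^1$--bundle. As $\Gamma$ is connected, all fibers of this bundle have the same class $\ell\in H_2(\widetilde X,\RR)$.

\begin{Proposition}\label{area}
Suppose that $X$ has a curve of nodes and $\pi:Y\to X$ is a K\"ahler resolution. There exist a class $\alpha\in H^2(\widetilde X,\RR)$ and an analytic subset $\Lambda\subset\widetilde X$ of dimension at most one such that
\begin{enumerate}
\item $\alpha\cdot C\geqslant0$ for every compact irreducible curve $C\not\subset\Lambda$, and
\item $\alpha\cdot\ell>0$.
\end{enumerate}
If $\pi$ is strong, then we may take $\Lambda\subset\sigma^{-1}(\Gamma)$.
\end{Proposition}

\begin{proof}
A strong resolution $W$ of the graph of $Y\dashrightarrow\widetilde X$ gives a commutative diagram of modifications
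$$
\begin{CD}
W@>q>>\widetilde X\\
@VpVV @VV\sigma V\\
Y@>>\pi>X.
\end{CD}
$$
Let $\Lambda\subset\widetilde X$ be the set over which $q$ is not an isomorphism. It has codimension at least two, and it lies in $\sigma^{-1}(\Gamma)$ if $\pi$ is strong. For a K\"ahler form $\omega_Y$ on $Y$, the closed positive current $\Theta=q_*p^*\omega_Y$ is smooth outside $\Lambda$. Let $\alpha$ be its cohomology class.

If $C\not\subset\Lambda$, then the local plurisubharmonic potentials of $\Theta$ are not identically $-\infty$ on any branch of $C$. So $\Theta$ pulls back to a positive measure on the normalization of $C$, and the mass of this measure is $\alpha\cdot C$. Thus
\begin{equation}\label{mass}
\alpha\cdot C\geqslant\int_{C\setminus\Lambda}\Theta\geqslant0.
\end{equation}

Now choose $x\in\Gamma$ such that $C=\sigma^{-1}(x)$ is not contained in $\Lambda$. Identify a neighborhood $U$ of $x$ with an open subset of $Q\times\CC$, with coordinate $t$ on $\CC$. The form $\xi^{-1}d\xi\wedge d\zeta\wedge dt$ lifts to a holomorphic $3$--form $\Omega$ on $\sigma^{-1}(U)$ which has no zeros. For instance, it is $d\xi\wedge d(\zeta/\xi)\wedge dt$ in the chart with coordinates $\xi,\zeta/\xi,t$. Since $p$ is an isomorphism outside a subset of codimension at least two in $Y$, we have $q^*\Omega=p^*\Omega_Y$ for a holomorphic $3$--form $\Omega_Y$ on $\pi^{-1}(U)$. The form $q^*\Omega$ does not vanish at the points of $q^{-1}(C\setminus\Lambda)$, so $p$ is a local isomorphism there. Hence $\Theta$ is positive definite along $C\setminus\Lambda$, and (\ref{mass}) gives $\alpha\cdot\ell>0$.
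\end{proof}

\section{Resolution Techniques}\label{Techniques}

Given a countably projective morphism $f:Y\to S$, we want to improve the singularities of $Y$ while keeping the morphism countably projective. An ordinary log resolution need not do this. We will use it only as a model over one general point of each component of the unresolved set in $S$. In Proposition \ref{global ideal}, we reproduce this model by blowing up an ideal sheaf which has an $f$--generated twist on the whole of $Y$.

\subsection{Pairs and Other Preliminaries}

\begin{Definition}
A \textbf{pair} $(Y,B)$ consists of a connected normal complex space $Y$ and a nowhere dense analytic subset $B$ containing $\Sing Y$. It is \textbf{SNC at} $y\in Y$ if $Y$ is nonsingular at $y$, and the irreducible components\footnote{Irreducible components are always global ones.} of $B$ through $y$ are hypersurfaces which are nonsingular and transversal at $y$. We write $\Sigma(Y,B)$ for the set of points at which the pair is not SNC.
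\end{Definition}

The set $\Sigma(Y,B)$ is contained in $B$. It is analytic, because the components of $B$ form a locally finite family and the failure of nonsingularity or transversality is an analytic condition. Since the definition refers to global components, the following observation needs a proof.

\begin{Lemma}\label{SNC transfer}
Let $(Y,B)$ and $(Y',B')$ be pairs, where $Y$ and $Y'$ are modifications of one space which is proper over $S$. Suppose that $Y\dashrightarrow Y'$ is an isomorphism carrying $B$ to $B'$ over a neighborhood of $s\in S$. If $(Y,B)$ is SNC along the fiber over $s$, then so is $(Y',B')$.
\end{Lemma}

\begin{proof}
The points of the graph of $Y\dashrightarrow Y'$ at which one of the two projections is not a local isomorphism form an analytic set. Its image $R\subset S$ is analytic and does not contain $s$, and we may identify $Y$ with $Y'$ over $S\setminus R$. A component of $B'$ which meets the fiber over $s$ remains irreducible over $S\setminus R$. A nonempty open part of it lies in $B$, so over $S\setminus R$ it is contained in a component of $B$. By symmetry, $B$ and $B'$ have the same components through each point of the fiber.
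\end{proof}

\subsection{Log Resolution}
We need a resolution which does not modify the SNC locus. Such resolutions are due to Szab\'o \cite{Sz} and to Bierstone and Milman \cite{BM1,BM2}. We use the following form, proved by Temkin \cite[Theorems 1.1.6 and 1.1.13]{T2}. Suppose that finitely many effective Cartier divisors are given on a complex space. Call a point bad if the space is singular there, or if the divisors through it are not nonsingular and transversal. Then there is a resolution on which the preimages of the divisors and the exceptional divisors together form a SNC divisor. Over every relatively compact open subset, it is a finite sequence of blowups whose centers lie over bad points.\footnote{Nonsingularity of the global components can be checked over relatively compact open subsets, because two branches of one component belong to the same component over a large enough such subset.}

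\begin{Theorem}\label{log resolution}
Let $(Y,B)$ be a pair, let $\Sigma=\Sigma(Y,B)$, and let $B_1,\dots,B_r$ be components of $B$ which are not contained in $\Sigma$. There exists a resolution $\mu:Z\to Y$ such that
\begin{enumerate}
\item $\mu^{-1}(\Sigma)$ and $\mu^{-1}(\Sigma\cup B_1\cup\cdots\cup B_r)$ are SNC divisors, and
\item over every relatively compact open subset of $Y$, $\mu$ is a finite sequence of blowups with centers over $\Sigma$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\II_i$ be the ideal sheaf of $B_i$, and let $\II_i^{-1}$ be the dual fractional ideal. Since $\II_i$ is invertible outside $\Sigma$, the ideal sheaf $\II_i\II_i^{-1}$ is trivial there. Blow up $\II_\Sigma\prod_i(\II_i\II_i^{-1})$. A factor of an invertible fractional ideal is invertible, so $\Sigma,B_1,\dots,B_r$ pull back to Cartier divisors. All bad points for these divisors lie over $\Sigma$, and we apply the result quoted above.
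\end{proof}

\subsection{Global Ideal Sheaves}
For the rest of this section, $(Y,B)$ is a pair, $f:Y\to S$ is countably projective, $\Sigma=\Sigma(Y,B)$, and $T$ is an irreducible component of the analytic set $f(\Sigma)$.

\begin{Lemma}\label{global divisor}
There exist a resolution $\mu:Z\to Y$, a point $s\in T$ lying on no other component of $f(\Sigma)$, an $f$--generated line bundle $H$ on $Y$ and an effective divisor $F$ on $Z$ such that, writing $q=f\circ\mu$,
\begin{enumerate}
\item $(Z,\mu^{-1}(B))$ is SNC along $q^{-1}(s)$,
\item $F$ is supported in $\mu^{-1}(\Sigma)\cap q^{-1}(T)$, and
\item $\mu^*H\otimes\OO_Z(-F)$ is relatively very ample over a neighborhood of $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $f$ is proper, only finitely many components of $B$ have an image containing $T$. Let $B_1,\dots,B_r$ be those of them which are not contained in $\Sigma$, and let $\mu$ be given by Theorem \ref{log resolution}. The images in $S$ of the components of $B$ and of $\mu^{-1}(\Sigma)$ form a locally finite family of analytic sets. Choose $s\in T$ outside all members of this family which do not contain $T$, and outside the other components of $f(\Sigma)$.

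Every component of $\mu^{-1}(B)$ which meets $q^{-1}(s)$ is then a component of $\mu^{-1}(\Sigma\cup B_1\cup\cdots\cup B_r)$, and this proves (1). Let $E_1,\dots,E_n$ be the components of $\mu^{-1}(\Sigma)$ which meet $q^{-1}(s)$. Each $q(E_i)$ is irreducible, contains $T$ and lies in $f(\Sigma)$. Hence
\begin{equation}\label{image T}
q(E_i)=T\quad\mbox{for }1\leqslant i\leqslant n.
\end{equation}

Each $E_i$ is a connected manifold, so the compact set $E_i\cap q^{-1}(s)$ is contained in a compact connected subset of $E_i$. We can therefore choose a relatively compact open set $U\subset Y$ containing $f^{-1}(s)$ such that, for every $i$, the set $E_i\cap q^{-1}(s)$ lies in a single connected component $E_i^\circ$ of $E_i\cap\mu^{-1}(U)$.

Let $H_0$ be an $f$--generated line bundle which is ample on $f^{-1}(s)$. Apply (A2) successively to the finitely many blowups which make up $\mu$ over $U$. We obtain $N>0$ and an effective divisor $F_U$ on $\mu^{-1}(U)$, supported in $\mu^{-1}(\Sigma)$, such that $\mu^*H_0^N\otimes\OO(-F_U)$ is ample on $q^{-1}(s)$. Let $a_i$ be the multiplicity of $F_U$ along $E_i^\circ$. The global divisor $F_0=\sum a_iE_i$ agrees with $F_U$ near $q^{-1}(s)$, so $\mu^*H_0^N\otimes\OO_Z(-F_0)$ is ample on this fiber. By (A1), $H=H_0^{mN}$ and $F=mF_0$ satisfy (3) for some $m>0$. Property (2) follows from (\ref{image T}).
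\end{proof}

\begin{Proposition}\label{global ideal}
With the notation of Lemma \ref{global divisor}, there is a nonzero coherent ideal sheaf $\JJ\subset\OO_Y$ such that
\begin{enumerate}
\item $\JJ\otimes H$ is $f$--generated,
\item $V(\JJ)\subset f^{-1}(T)$, and
\item over a neighborhood of $s$, we have $V(\JJ)\subset\Sigma$, and the blowup of $\JJ$ is $\mu:Z\to Y$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $M=\mu^*H\otimes\OO_Z(-F)$. Since $Y$ is normal, $\mu_*\OO_Z=\OO_Y$, and so $q_*M$ is a coherent subsheaf of $f_*H$. Define $\JJ$ by
$$
\JJ\otimes H=\operatorname{Im}\,(f^*q_*M\to H).
$$
Then (1) holds by construction. Over $S\setminus T$ we have $q_*M=f_*H$, and $H$ is $f$--generated. This gives (2).

Over a small neighborhood of $s$, choose generators $\sigma_0,\dots,\sigma_N$ of $q_*M$. They generate $M$, so $\JJ\OO_Z=\OO_Z(-F)$ there. In particular, $\JJ\neq0$, and $V(\JJ)\subset\Sigma$ over this neighborhood. The blowup of $\JJ$ is the closure in $Y\times\PP^N$ of the graph of $[\sigma_0:\cdots:\sigma_N]$. Since $M$ is relatively very ample, $(\mu,[\sigma_0:\cdots:\sigma_N])$ is a closed embedding of $Z$ onto this closure. This proves (3).
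\end{proof}

\section{Main Results}\label{Results}

\subsection{Existence of K\"ahler Resolutions}

\begin{Lemma}\label{step}
Suppose that $(Y,B)$ is a pair and $f:Y\to S$ is countably projective, and let $R=f(\Sigma(Y,B))$. There exist a pair $(Y',B')$ and a modification $\rho:Y'\to Y$ such that, writing $f'=f\circ\rho$,
\begin{enumerate}
\item $\rho$ is an isomorphism over $S\setminus R$, and $\rho^{-1}(B)\subset B'\subset\rho^{-1}(B\cup f^{-1}(R))$,
\item $f'$ is countably projective, and
\item $f'(\Sigma(Y',B'))$ is contained in $R$ and contains no irreducible component of $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For every component $T$ of $R$, let $\mu_T:Z_T\to Y$, $s_T$, $H_T$ and $\JJ_T$ be given by Lemma \ref{global divisor} and Proposition \ref{global ideal}. The components $T$ form a locally finite family, and $\JJ_T$ is trivial outside $f^{-1}(T)$. So $\JJ=\prod_T\JJ_T$ is a nonzero coherent ideal sheaf with $V(\JJ)\subset f^{-1}(R)$. Let $\rho:Y'\to Y$ be the normalized blowup of $\JJ$, and let $B'=\rho^{-1}(B\cup V(\JJ))$. Then $(Y',B')$ is a pair and (1) holds.

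Every $\JJ_T\OO_{Y'}$ is invertible, and by Proposition \ref{global ideal}(1) the line bundle
$$
M_T=\JJ_T\OO_{Y'}\otimes\rho^*H_T
$$
is $f'$--generated. Given $s\in S$, let $T_1,\dots,T_k$ be the components of $R$ through $s$, and let $H$ be an $f$--generated line bundle which is ample on $f^{-1}(s)$. The line bundle
$$
L=\rho^*H\otimes M_{T_1}\otimes\cdots\otimes M_{T_k}
$$
is $f'$--generated. Over a neighborhood of $s$, generating sections of the sheaves $\JJ_{T_i}\otimes H_{T_i}$ embed the blowup of $\JJ$ in $Y\times\PP^{N_1}\times\cdots\times\PP^{N_k}$. Generating sections of $H$ define a finite morphism $f^{-1}(s)\to\PP^{N_0}$, and normalization is finite. Hence the restriction of $L$ to $f'^{-1}(s)$ is the pullback of $\OO(1,\dots,1)$ under a finite morphism to $\PP^{N_0}\times\cdots\times\PP^{N_k}$. It is therefore ample, and (2) follows.

Near a point of $S\setminus R$, the pair $(Y',B')$ agrees with $(Y,B)$. Near $s_T$ we have $\JJ=\JJ_T$, so by Proposition \ref{global ideal}(3) it agrees with $(Z_T,\mu_T^{-1}(B))$. By Lemma \ref{SNC transfer}, $(Y',B')$ is SNC along the fibers over $S\setminus R$ and over all the points $s_T$. This proves (3).
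\end{proof}

\begin{Theorem}\label{relative resolution}
Suppose that $f:X\to S$ is countably projective and $B\subset X$ is a nowhere dense analytic subset containing $\Sing X$. There exist a resolution $\pi:Y\to X$ and a SNC divisor $E$ on $Y$ such that
\begin{enumerate}
\item $f\circ\pi$ is countably projective,
\item $\pi$ is an isomorphism over $S\setminus f(B)$, and
\item $\pi^{-1}(B)\subset E\subset(f\circ\pi)^{-1}(f(B))$.
\end{enumerate}
In particular, $f\circ\pi$ is a K\"ahler morphism, and $Y$ is a K\"ahler manifold if $S$ is Stein.
\end{Theorem}

\begin{proof}
The normalization of $X$ is countably projective over $S$, and it is an isomorphism outside $B$. Only finitely many of its connected components meet the preimage of a compact subset of $S$, so we may treat them separately. We may thus assume that $(Y_0,B_0)=(X,B)$ is a pair.

Repeated application of Lemma \ref{step} gives a sequence of modifications
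$$
\cdots\to(Y_k,B_k)\to\cdots\to(Y_1,B_1)\to(Y_0,B_0)
$$
in which every $Y_k$ is countably projective over $S$. Let $R_k\subset S$ be the image of $\Sigma(Y_k,B_k)$. Then $f(B)\supset R_0\supset R_1\supset\cdots$, and $\dim R_{k+1}<\dim R_k$ as long as $R_k$ is nonempty. So $R_n=\emptyset$ for some $n$. We take $Y=Y_n$ and $E=B_n$, and we obtain (2) and (3) from Lemma \ref{step}(1). The last sentence follows from Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main Theorem}]
The blowup $f:X'\to X$ of $\II$ is countably projective, and $B=f^{-1}(A)$ is nowhere dense and contains $\Sing X'$. Apply Theorem \ref{relative resolution} with $S=X$, and let $\pi$ be the composite $Y\to X'\to X$. Since $f(B)=A$, the morphism $\pi$ is an isomorphism over $X\setminus A$, and the SNC divisor $E$ is equal to $\pi^{-1}(A)$. The ideal sheaf $\II\OO_Y$ is invertible because $\pi$ factors through $X'$, and $\pi$ is a K\"ahler morphism.

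If $X$ is Stein, then $Y$ has a K\"ahler form $\omega_Y$. Let $\psi\geqslant0$ be the pullback to $Y$ of a smooth plurisubharmonic exhaustion function on $X$. The exhaustion function $\psi$ has bounded differential for the K\"ahler form $\omega_Y+\ddb\psi^2$, so the corresponding metric is complete.
\end{proof}

\subsection{A Holomorphically Convex Example}
The threefold $X_1$ will be an elliptic fibration whose discriminant is irreducible but has points with arbitrarily many branches. We first construct the discriminant.

\begin{Lemma}\label{curve}
There is a proper holomorphic immersion $\gamma:\CC\to\CC^*\times\CC$ which is the normalization of its image $D$, and whose fibers have unbounded cardinality.
\end{Lemma}

\begin{proof}
For $n\in\ZZ$, put $e_n=n-2^j$ if $2^j\leqslant n<2^j+j$ for some $j\geqslant1$, and put $e_n=0$ otherwise. Then $0\leqslant e_n\leqslant\log_2n$ for $n\geqslant1$. Define
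$$
b(t)=t-\sum_{n\geqslant1}e_n\left(\frac{\sin\pi(t-n)}{\pi(t-n)}\right)^2,\qquad
\gamma(t)=\big(\exp(2\pi\sqrt{-1}\,t),\,b(t)\big).
$$
On a horizontal strip of finite width, the $n$-th term of the series is bounded by a constant multiple of
$$
\frac{\log_2(1+|t|)+\log_2(1+|t-n|)}{1+|t-n|^2}.
$$
So $b$ is entire, and $b(t)=t+O(\log(2+|t|))$ on every such strip. It follows that $\gamma$ is proper. It is an immersion because its first component is one.

For $n\in\ZZ$ we have $\gamma(n)=(1,n-e_n)$. Thus the fiber over $(1,2^j)$ has at least $j$ points. The fiber over $(1,0)$ is the single point $0$, so $\gamma$ has degree one onto its image.
\end{proof}

\begin{Remark}\label{two blowups}
Let $S=\CC^*\times\CC$. Blow up $S\times\{0\}$ in the Stein manifold $S\times\CC^2$, and then blow up the nonsingular connected curve $\{(\gamma(t),[t:1])\}$ in the exceptional divisor $S\times\PP^1$. If $\gamma^{-1}(p)$ has $m$ points, then a general fiber of $S\times\PP^1\to S$ is homologous to the strict transform of $\{p\}\times\PP^1$ plus $m$ times a line in a fiber of the second blowup. Since $m$ is unbounded, no closed form is positive on all of these curves. So the resulting manifold is not K\"ahler, and neither is its morphism to $S\times\CC^2$.
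\end{Remark}

\begin{proof}[Proof of Theorem \ref{Second Theorem}(1)]
Let $D$ be the curve of Lemma \ref{curve}. Since $\CC^*\times\CC$ is Stein and has no second cohomology, the ideal sheaf of $D$ is generated by a global function $h$. Let $S$ be a connected open neighborhood of $D$ on which $|h|<1/3$. We will shrink $S$ in Step 2.\\

\textbf{Step 1: Construction.} Let $X_0\subset\PP^2\times S$ be the family of cubics with affine equation
$$
y^2=x^3+x^2+h^2.
$$
Since $|h^2|<4/27$, the fibers over $S\setminus D$ are nonsingular. Over $D$, the family is the product of $D$ with a nodal cubic. Near $x=y=0$, the functions $\xi=y-x\sqrt{1+x}$ and $\eta=y+x\sqrt{1+x}$ are coordinates on $\PP^2$, and $X_0$ is given by $\xi\eta=h^2$.

Let $p$ be a singular point of $D$ with $m$ branches. Near $p$ we can write $h=g_1\cdots g_m$, where each $g_i$ has nonzero differential and no two of the $g_i$ have a common zero other than $p$. Consider the meromorphic functions
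$$
u_k=\frac{\xi}{(g_1\cdots g_k)^2}=\frac{(g_{k+1}\cdots g_m)^2}{\eta},\qquad 0\leqslant k\leqslant m.
$$
The two expressions show that each $u_k$ is a morphism to $\PP^1$ on a punctured neighborhood of $(0,0,p)$ in $X_0$. We replace this neighborhood by the closure of the graph of $(u_1,\dots,u_{m-1})$. Doing so for every singular point of $D$ gives a modification $X_1\to X_0$ which is an isomorphism outside a discrete subset of $X_0$. Let $f:X_1\to S$ be the projection.

We have $u_{k-1}=g_k^2u_k$, and $u_0=\xi$ and $1/u_m=\eta$ are holomorphic. So the closure of the graph is covered by the charts $\{u_{i-1}\neq\infty,\ u_i\neq0\}$ for $1\leqslant i\leqslant m$. With $\xi_i=u_{i-1}$ and $\eta_i=1/u_i$, the $i$-th chart is an open subset of the hypersurface
\begin{equation}\label{chart}
\{\xi_i\eta_i=g_i^2\}\subset\CC^2\times S.
\end{equation}
It follows that $f$ is flat with reduced fibers, and that $f^{-1}(p)$ is a cycle of $m$ rational curves. This cycle consists of the strict transform of the cubic and a chain of $m-1$ new curves. Since $g_i$ is part of a coordinate system on $S$, (\ref{chart}) also shows that $X_1$ is locally isomorphic to an open subset of $Q\times\CC$. Its singular locus $\Gamma$ has one nonsingular branch over each branch of $D$, and these branches are disjoint. So $\Gamma$ is the normalization $\CC$ of $D$, and $X_1$ has a curve of nodes.\\

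\textbf{Step 2: $X_1$ is K\"ahler.} Let $X_D=f^{-1}(D)$. An analytic subset is a retract of an open neighborhood. As $f$ is proper, we may shrink $S$ so that $X_1$ retracts onto $X_D$. By Siu's theorem that a Stein subvariety has a basis of Stein neighborhoods \cite{Si}, we may also assume that $S$ is Stein and connected. Then $X_1$ is holomorphically convex.

The fibers of $f$ are curves, so $H^2(X_1,\OO_{X_1})=0$ by the Leray spectral sequence and Cartan's Theorem B. Hence the first two maps in
\begin{equation}\label{surjections}
\operatorname{Pic}X_1\to H^2(X_1,\ZZ)\to H^2(X_D,\ZZ)\to H^0(D,R^2f_*\ZZ)
\end{equation}
are surjective. Contracting the chains of new curves does not change the first cohomology of the fibers, and $X_0$ is a product over $D$. So $f_*\ZZ$ and $R^1f_*\ZZ$ restrict to the constant sheaf $\ZZ$ on $D$. The cokernel of $\ZZ\to\gamma_*\ZZ$ has discrete support, and therefore $H^2(D,\ZZ)=H^3(D,\ZZ)=0$. By the Leray spectral sequence of $X_D\to D$, the last map in (\ref{surjections}) is surjective too. Consequently, any assignment of integers to the components of the fibers over $D$, with the same sum on every fiber, is given by the degrees of a line bundle on $X_1$.

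Let $p$ be a singular point of $D$ with $m$ branches. Choose a line bundle $L_p$ with degree $3$ on each component of $f^{-1}(p)$, and such that on every other fiber over $D$ it has degree $3m$ on the strict transform of the cubic and degree $0$ on the new curves. On the fibers over $S\setminus D$, its degree is $3m$. Every fiber is a nonsingular cubic, a nodal cubic or a cycle of rational curves, and so has trivial dualizing sheaf. On such a curve, a line bundle with nonnegative degree on every component and degree at least $3$ on one of them has vanishing $H^1$ and is globally generated, by Serre duality. By flatness and base change, $L_p$ is $f$--generated. It is ample on $f^{-1}(p)$.

The pullback of $\OO_{\PP^2}(1)$ is $f$--generated, and it is ample on the fibers over $S\setminus\Sing D$. Thus $f$ is countably projective. By Theorem \ref{criterion}(2), $X_1$ is K\"ahler, and by Theorem \ref{relative resolution} it has a K\"ahler resolution.\\

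\textbf{Step 3: No strong resolution is K\"ahler.} Suppose that $X_1$ has a strong K\"ahler resolution, and let $\alpha$ and $\Lambda\subset\sigma^{-1}(\Gamma)$ be given by Proposition \ref{area}. By (\ref{chart}), $\widetilde X_1\to S$ is again a proper flat family of reduced curves, so all of its fibers have the same homology class $\phi$. Over a singular point of $D$ with $m$ branches, the fiber consists of $m$ curves of class $\ell$ and $m$ curves which are not contained in $\sigma^{-1}(\Gamma)$. Therefore
$$
\alpha\cdot\phi\geqslant m\,(\alpha\cdot\ell).
$$
This is impossible, because $\alpha\cdot\ell>0$ and $m$ is unbounded.
\end{proof}

\subsection{A Threefold with No K\"ahler Resolution}
In $X_1$, the obstruction is carried by countably many curves, which a resolution is free to blow up. We now make the obstructing curves move in a family.

\begin{proof}[Proof of Theorem \ref{Second Theorem}(2)]
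\textbf{Step 1: A surface with many nodes.} Let $w$ be an affine coordinate on $\PP^1$, and let $x$ be the coordinate on $\CC$. For $j\geqslant1$, regard $P_j=(w-1)\cdots(w-j)$ as a section of $\OO_{\PP^1}(j)$, and let $\II_j$ be the ideal sheaf on $\PP^1\times\CC$ defined by $P_j^2$ and $x-j$. Let $V$ be the blowup of the locally finite product $\prod_j\II_j$, and let $g:V\to\CC$ be the projection.

The blowup of the ideal $(a^2,b)$ in $\CC^2$ has the two charts $b=a^2u$ and $a^2=bu$. So $V$ has exactly one node over each of the $j$ zeros of $\II_j$, and it has no other singular points. The line bundle $\II_j\OO_V\otimes\OO_{\PP^1}(2j+1)$ is $g$--generated and is ample on $g^{-1}(j)$. The pullback of $\OO_{\PP^1}(1)$ is $g$--generated and is ample on the fibers over the points which are not positive integers. By Theorem \ref{criterion}(2), $V$ is K\"ahler. We enumerate its nodes as $v_1,v_2,\dots$, and we choose charts $\iota_n:Q_{r_n}\to U_n$ and a K\"ahler structure as in Lemma \ref{Euclidean}.\\

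\textbf{Step 2: Connecting the nodes.} Let $\Delta$ be the open unit disc. The singular locus of $V\times\Delta$ is the disjoint union of the discs $\{v_n\}\times\Delta$, and we join these discs into a single curve. Choose a continuous function $r:\CC\to(0,\infty)$ with $r(t)<r_n$ whenever $|t-3n|\leqslant1$, and let
$$
N=\{(z,t)\in Q\times\CC\mid |z|<r(t)\},\qquad N_n=\{(z,t)\in N\mid |t-3n|<1\}.
$$
The maps
$$
N_n\to V\times\Delta,\qquad(z,t)\mapsto(\iota_n(z),\,t-3n),
$$
define an open embedding of $\bigcup_nN_n$ into $V\times\Delta$. Let $X_2$ be obtained by gluing $N$ to $V\times\Delta$ along this embedding.

To see that $X_2$ is Hausdorff, we check that the graph of the gluing map is closed in $N\times(V\times\Delta)$. Suppose that points $(z_k,t_k)\in\bigcup_nN_n$ converge to $(z,t)\in N$, and that their images converge in $V\times\Delta$. For large $k$, these points lie in one set $N_n$. Convergence of the images forces $t-3n\in\Delta$, so $(z,t)\in N_n$, as required.

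We give $V\times\Delta$ the product K\"ahler structure, and we give $N$ the potential $|z|^2+|t|^2$. On $N_n$ the two potentials differ by $|t|^2-|t-3n|^2$, which is the real part of a holomorphic function. So $X_2$ is a connected K\"ahler threefold. Its singular locus is $\{0\}\times\CC\subset N$, since this curve contains all the discs $\{v_n\}\times\Delta$. Hence $X_2$ has a curve of nodes.\\

\textbf{Step 3: No resolution is K\"ahler.} Suppose that $X_2$ has a K\"ahler resolution, and let $\alpha$ and $\Lambda$ be given by Proposition \ref{area}. The manifold $\widetilde X_2$ contains $\widetilde V\times\Delta$ as an open subset, where $\widetilde V$ is the blowup of the nodes of $V$. The set $\Lambda$ has countably many irreducible components, each of dimension at most one. So we can choose $t\in\Delta$ such that no compact curve in $\widetilde V\times\{t\}$ is contained in $\Lambda$.

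Let $C_j$ be the fiber of $\widetilde V\times\{t\}\to\CC$ over $j$, counted with multiplicities. The cycles $C_j$ are all homologous. For $j\geqslant1$, the cycle $C_j$ contains $j$ curves of class $\ell$, and $\alpha$ is nonnegative on each of its components. Therefore
$$
\alpha\cdot C_0=\alpha\cdot C_j\geqslant j\,(\alpha\cdot\ell)\qquad\mbox{for all }j\geqslant1,
$$
which contradicts $\alpha\cdot\ell>0$.
\end{proof}

\begin{Remark}\label{dimensions}
The products $X_1\times\PP^k$ and $X_2\times\PP^k$ are K\"ahler spaces of dimension $3+k$ with properties (1) and (2) of Theorem \ref{Second Theorem} respectively. Indeed, let $Y$ be a resolution of $X_i\times\PP^k$. By Sard's theorem, almost every fiber of $Y\to\PP^k$ is a manifold, and one of its connected components is a resolution of $X_i$. This resolution is K\"ahler if $Y$ is, and it is strong if $Y$ is.

There are no normal examples of dimension two. The singular points of a normal K\"ahler surface are isolated, so the construction (\ref{classical}) can be carried out independently in disjoint neighborhoods of them, and it gives a strong K\"ahler resolution.
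\end{Remark}

\end{document}
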